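# The Derivational Complexity Induced by Interpretations in the Natural Numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A term rewrite system is ω-terminating if its termination can be shown by a strictly monotone interpretation in the natural numbers. We determine the derivational complexity induced by this method. For every ordinal α below the small Veblen ordinal we construct a finite ω-terminating system whose derivational complexity eventually dominates the Hardy function $H_\alpha$. This matches Weiermann's upper bound for simple termination, and it strengthens Lepper's lower bound, which uses interpretations in the ordinals. Hence interpretations in the natural numbers admit derivations as long as those admitted by arbitrary simplification orders. We also show that no computable function bounds the interpretations required, and that ω-termination is $\Pi^0_2$-hard.

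## 1. Introduction

Following Hofbauer and Lautemann [7], one measures the strength of a termination method by the length of the derivations it admits. The *derivational complexity* of a terminating term rewrite system (TRS) maps $n$ to the maximal length of a derivation from a term of size at most $n$.

Essentially optimal bounds are known for most classical methods. Polynomial interpretations induce a double exponential bound [7] and multiset path orders a primitive recursive one [6]. Knuth–Bendix orders induce an Ackermannian bound [9] and lexicographic path orders a multiply recursive one [18]. All these methods are placed in Zantema's hierarchy [19, 20], which contains the implications

$$\text{polynomial termination}\Rightarrow\omega\text{-termination}\Rightarrow\text{total termination}\Rightarrow\text{simple termination}.$$

Here ω-termination allows arbitrary strictly monotone interpretations in $\mathbb N$, and total termination allows them in any well-order.

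Weiermann [17] bounded the complexity of simply terminating TRSs by Hardy functions below the small Veblen ordinal $\Lambda$. Touzet [15] gave totally terminating TRSs beyond multiple recursion, and Lepper [10] showed that totally terminating TRSs exhaust Weiermann's bound. Both use interpretations in transfinite ordinals.

To our knowledge the complexity induced by ω-termination has remained open. The familiar examples, such as the Ackermann system, are multiply recursive, while the only general upper bound is the one inherited from simple termination. The next example shows why the smaller bound may seem the likelier one.

**Example 1.1.** Long derivations usually arise by replacing a limit ordinal with an approximation that depends on a growing counter. Writing $\overline n$ for $\mathsf s^n(0)$, the simplest instance is the infinite system

$$\mathsf s(x)\to x,\qquad \mathsf h(\omega,\overline n)\to\mathsf h(\overline n,\overline{n+1})\quad(n\in\mathbb N).$$

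No strictly monotone interpretation in $\mathbb N$ orients these rules. By the first rule, the value of $\overline n$ eventually exceeds that of the constant $\omega$. From then on the second rule increases both arguments.

Nevertheless the larger bound is the right one. We establish the following results.

1. For every $\alpha<\Lambda$ there is a finite ω-terminating TRS whose derivational complexity eventually dominates $H_\alpha$. Thus ω-termination and simple termination induce the same derivational complexity.
2. For every computable function there is an ω-terminating TRS with no compatible interpretation bounded by that function.
3. ω-termination is $\Pi^0_2$-hard. Its undecidability is due to Geser [4].

Our construction resembles the *simulating TRS* with which Moser and Schnabl [14] analyse dependency graphs. Its terms carry a rank and a counter. Steps within one rank consume the counter, and when the rank drops the counter is refilled. The simulating TRS is then oriented by fast-growing functions on $\mathbb N$.

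They use this design for an upper bound, with finitely many ranks. We use a similar one for a lower bound, and take as rank the value of a term under an interpretation. The rules never compute this value. They only observe that it has dropped.

To get around Example 1.1, we replace $\omega$ by terms $\Omega_q$ of size $O(q)$. The term $\Omega_q$ produces every numeral up to a prescribed computable function of $q$, and yet it has a finite value. If that function is large enough, the derivation of interest never reaches the limit. The production of numerals is only weakly decreasing, and the counter of the simulating TRS pays for it.

Sections 2 and 3 contain basic notions and two lemmata on interpretations. Section 4 defines the simulating TRS and Section 5 the terms $\Omega_q$. Result (1) is shown in Section 6, and results (2) and (3) in Section 7. Section 8 concludes.

## 2. Preliminaries

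We use the standard notions of rewriting [1]. From now on all signatures and TRSs are finite. The size of a term $t$ is written $|t|$, and the derivational complexity of $\mathcal R$ is written $\mathrm{dc}_{\mathcal R}$.

An *algebra* $\mathcal A$ assigns a function $f_{\mathcal A}\colon\mathbb N^n\to\mathbb N$ to every $n$-ary symbol $f$. It is *monotone* if these functions are strictly increasing in every argument. We call it *admissible* if they are weakly increasing in every argument and $f_{\mathcal A}(x_1,\dots,x_n)>x_i$ holds for all $i$.

A rule $l\to r$ is *strictly* (*weakly*) *decreasing* if under every assignment the value of $l$ is greater than (at least) that of $r$. An algebra is *compatible* with a TRS if all rules are strictly decreasing. A TRS is *ω-terminating* if it is compatible with a monotone algebra. It is *simply terminating* if it is contained in a simplification order. Every ω-terminating TRS is simply terminating [19].

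We write $\mathrm{Ack}$ for the binary Ackermann function. It is increasing in both arguments, and every unary primitive recursive function is bounded by $\mathrm{Ack}(c,\cdot)$ for some $c$.

We need the following facts on ordinal notations, see [10]. The ordinal $\Lambda$ is the supremum of an increasing sequence of ordinals $\Delta_k$ ($k\ge2$). Here $\Delta_k$ is generated from $0$ by addition and the $k$-ary fixed-point-free Veblen function $\psi$. Every ordinal below $\Delta_k$ has a unique normal form. It is $0$, or a value of $\psi$, or a weakly decreasing sum of at least two such values.

Normal forms are compared lexicographically as sequences of summands. Moreover $\psi(\vec\alpha)>\psi(\vec\beta)$ holds if and only if

$$\alpha_i\ge\psi(\vec\beta)\text{ for some }i,\qquad\text{or}\qquad\vec\alpha>_{\rm lex}\vec\beta\text{ and }\psi(\vec\alpha)>\beta_j\text{ for all }j.\tag{2.1}$$

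The fundamental sequences satisfy $\alpha[n]<\alpha$ for $\alpha>0$ and are primitive recursive on normal forms. The *Hardy functions* are given by $H_0(n)=n$ and $H_\alpha(n)=H_{\alpha[n]}(n+1)$ for $\alpha>0$.

**Proposition 2.1** (Weiermann [17], see also [10]). *If $\mathcal R$ is simply terminating, then there is $\alpha<\Lambda$ such that $\mathrm{dc}_{\mathcal R}(n)\le H_\alpha(n)$ for almost all $n$.* ∎

## 3. Monotone Algebras

The first lemma allows us to work with admissible algebras. It is a version for $\mathbb N$ of a device used by Touzet [15], see also [20].

**Lemma 3.1.** *A TRS that is compatible with an admissible algebra $\mathcal A$ is ω-terminating.*

*Proof.* Let $a$ be the maximal arity, let $K=a+2$, and put $\lambda(x)=\lfloor\log_Kx\rfloor$. On the positive integers, which are order isomorphic to $\mathbb N$, define

$$f_{\mathcal B}(x_1,\dots,x_n)=K^e+x_1+\dots+x_n,\qquad\text{where } e=f_{\mathcal A}(\lambda(x_1),\dots,\lambda(x_n)).$$

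This function is strictly increasing in every argument. Admissibility gives $x_i<K^{\lambda(x_i)+1}\le K^e$, so $K^e\le f_{\mathcal B}(\vec x)<K^{e+1}$. Hence $\lambda$ is a homomorphism from $\mathcal B$ to $\mathcal A$. As $\lambda(x)>\lambda(y)$ implies $x>y$, every rule is strictly decreasing in $\mathcal B$. ∎

The second lemma supplies fast-growing functions by a norm-bounded recursion in the style of [2]. We write $\vec e_j$ for the $j$th unit vector.

**Lemma 3.2.** *Let $m\ge1$ and let $h\colon\mathbb N\to\mathbb N$ satisfy $h(x)>x$. There is a function $A\colon\mathbb N^m\to\mathbb N$ such that, with*

$$B(\vec z)=\max\bigl(\{h(z_1),\dots,h(z_m)\}\cup\{A(\vec z-\vec e_j)\mid z_j>0\}\bigr),$$

*the following properties hold:*

1. *$A(\vec z)\ge B(\vec z)+2$. In particular, $A$ is strictly increasing in every argument and exceeds its arguments.*
2. *$A(\vec z)>A(\vec y)$ whenever $\vec z>_{\rm lex}\vec y$ and all entries of $\vec y$ are at most $B(\vec z)$.*

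*Proof.* We use recursion along the lexicographic well-order on $\mathbb N^m$. The number $B(\vec z)$ depends only on earlier values of $A$, and only finitely many $\vec y$ satisfy the conditions in (2). Let $A(\vec z)$ be $2$ plus the maximum of $B(\vec z)$ and these values $A(\vec y)$. ∎

**Example 3.3.** Consider the Ackermann system

$$\begin{aligned}
\mathsf{ack}(0,y)&\to\mathsf s(y),\\
\mathsf{ack}(\mathsf s(x),0)&\to\mathsf{ack}(x,\mathsf s(0)),\\
\mathsf{ack}(\mathsf s(x),\mathsf s(y))&\to\mathsf{ack}(x,\mathsf{ack}(\mathsf s(x),y)).
\end{aligned}$$

Interpret $0$ by zero, $\mathsf s$ by the successor, and $\mathsf{ack}$ by the function of Lemma 3.2 for $m=2$ and $h(x)=x+1$. The first rule is strictly decreasing by property (1), and the others by property (2).

## 4. The Simulating TRS

In this section we turn a system with strictly and weakly decreasing rules into an ω-terminating TRS. The result simulates those derivations in which the weak steps are not too numerous.

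**Definition 4.1.** A *ranked pair* consists of two TRSs $\mathcal R$ and $\mathcal S$ over a signature containing $0$ and $\mathsf s$, a set of *active* argument positions for each symbol, and an admissible algebra $\mathcal A$. We require that

1. $0_{\mathcal A}=0$ and $\mathsf s_{\mathcal A}(x)=x+1$,
2. every $f_{\mathcal A}$ is strictly increasing in its active arguments, and
3. the rules of $\mathcal R$ are strictly decreasing and those of $\mathcal S$ weakly decreasing.

A rewrite step is *active* if the path to its redex passes through active arguments only. A derivation of active $(\mathcal R\cup\mathcal S)$-steps is *$m$-paced* if, for every $j\ge0$, at most $\mathrm{Ack}(m+j,m+j)$ of its $\mathcal S$-steps are preceded by exactly $j$ $\mathcal R$-steps.

**Definition 4.2.** The TRS $\mathrm{Sim}(\mathcal R,\mathcal S)$ consists of the Ackermann system and the rules below. The symbols $\mathsf{ack}$, $\mathsf{run}$, $\mathsf{down}$, $\mathsf{up}_0$, $\mathsf{up}_1$ and $f^i$ are fresh. The index $i$ ranges over the active arguments of $f$, and $e\in\{0,1\}$.

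$$\begin{aligned}
1\colon&& \mathsf{down}(f(x_1,\dots,x_n))&\to f^i(x_1,\dots,\mathsf{down}(x_i),\dots,x_n)\\
2\colon&& \mathsf{down}(l)&\to\mathsf{up}_0(r)\qquad(l\to r\in\mathcal S)\\
3\colon&& \mathsf{down}(l)&\to\mathsf{up}_1(r)\qquad(l\to r\in\mathcal R)\\
4\colon&& f^i(x_1,\dots,\mathsf{up}_e(x_i),\dots,x_n)&\to\mathsf{up}_e(f(x_1,\dots,x_n))\\
5\colon&& \mathsf{run}(\mathsf{up}_0(x),\mathsf s(y),z)&\to\mathsf{run}(\mathsf{down}(x),y,z)\\
6\colon&& \mathsf{run}(\mathsf{up}_1(x),y,z)&\to\mathsf{run}(\mathsf{down}(x),\mathsf{ack}(z,z),\mathsf s(z))
\end{aligned}$$

Rules 1–4 move a marker to a redex and back, as in transformations of context-sensitive rewriting [5]. On its return the marker reports whether the step was strict. Rules 5 and 6 consume and refill the counter, as also happens in [14]. The rules of $\mathcal R\cup\mathcal S$ themselves are not included.

**Lemma 4.3.** *For every ranked pair, $\mathrm{Sim}(\mathcal R,\mathcal S)$ is ω-terminating.*

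*Proof.* We extend $\mathcal A$. Interpret $\mathsf{ack}$ as in Example 3.3. Let $A$ be the function of Lemma 3.2 for $m=3$ and $h(x)=4x+3+\mathsf{ack}_{\mathcal A}(x,x)$. Put

$$\begin{aligned}
\mathsf{down}_{\mathcal A}(x)&=4x+3,\\
f^i_{\mathcal A}(x_1,\dots,x_n)&=4f_{\mathcal A}(x_1,\dots,\lfloor x_i/4\rfloor,\dots,x_n)+2,\\
(\mathsf{up}_e)_{\mathcal A}(x)&=4(x+e)+1,\\
\mathsf{run}_{\mathcal A}(x,y,z)&=A(\lfloor x/4\rfloor,y,z).
\end{aligned}$$

These functions are weakly increasing and exceed their arguments. For the $i$th argument of $f^i$, note that the value is at least $4(\lfloor x_i/4\rfloor+1)+2$. For the first argument of $\mathsf{run}$, note that $h(\lfloor x/4\rfloor)\ge x$. So the extension is admissible.

It remains to check the rules.

- The two sides of rule 1 have the values $4f_{\mathcal A}(\vec x)+3$ and $4f_{\mathcal A}(\vec x)+2$.
- In rules 2 and 3, let $a$ and $b$ be the values of $l$ and $r$, and let $e$ be the index of $\mathsf{up}$. Then $a\ge b+e$, so $4a+3>4(b+e)+1$.
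- In rule 4 the argument $i$ is active. Hence the left-hand side has the value $4f_{\mathcal A}(\dots,x_i+e,\dots)+2\ge4(f_{\mathcal A}(\vec x)+e)+2$, which exceeds that of the right-hand side.
- Rule 5 requires $A(x,y+1,z)>A(x,y,z)$, which follows from Lemma 3.2(1).
- Rule 6 requires $A(x+1,y,z)>A(x,\mathsf{ack}_{\mathcal A}(z,z),z+1)$. This follows from Lemma 3.2(2) and the choice of $h$.

Now Lemma 3.1 applies. ∎

**Lemma 4.4.** *If $t$ starts an $m$-paced derivation of length $\ell$, then $\mathsf{run}(\mathsf{up}_1(t),0,\overline m)$ starts a derivation of length at least $\ell$ in $\mathrm{Sim}(\mathcal R,\mathcal S)$.*

*Proof.* An active step $u\to u'$ yields $\mathsf{down}(u)\to^+\mathsf{up}_e(u')$ by rules 1–4. Here $e=0$ for an $\mathcal S$-step and $e=1$ for an $\mathcal R$-step.

Begin with rule 6 and evaluate the second argument to a numeral. Then simulate the steps in turn. After an $\mathcal S$-step apply rule 5. After an $\mathcal R$-step apply rule 6 and evaluate again. The refill that follows exactly $j$ $\mathcal R$-steps sets the counter to $\mathrm{Ack}(m+j,m+j)$. As the derivation is $m$-paced, rule 5 is applicable whenever it is needed. ∎

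## 5. Counter Machines

We now construct the terms $\Omega_q$. A *machine* $M$ is a deterministic program with instructions numbered $1,\dots,p$, an input counter $x$, and work counters $c_1,\dots,c_d$. An instruction does one of the following:

- it increments a work counter and jumps to $j'$;
- it tests a counter, jumping to $j''$ if it is zero and otherwise decrementing it and jumping to $j'$;
- it halts.

On input $q$ the machine starts at instruction 1, with $x=q$ and all work counters zero. Let $\mathrm{sp}_M(q)\in\mathbb N\cup\{\infty\}$ be the supremum of $c_1+\dots+c_d$ along this run. We call $M$ *bounded* if $\mathrm{sp}_M(q)$ is finite for every $q$.

For every total computable $\varphi$ some machine halts on input $q$ with $\varphi(q)$ in a work counter [13]. Such a machine is bounded and satisfies $\mathrm{sp}_M\ge\varphi$.

We run $M$ on a budget, and restart it with one more unit whenever the budget is exhausted. This device comes from undecidability proofs for reset nets and lossy counter machines [3, 11].

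**Definition 5.1.** We use symbols $\mathsf{st}_j(q,x,\vec c,v)$ for $1\le j\le p$, and a symbol $\mathsf{clr}(q,\vec c,v)$. The argument $q$ keeps the input, and $v$ holds the unused budget. Let $\vec c\,[t]_i$ be the tuple of variables $\vec c$ with its $i$th entry replaced by $t$. The TRS $\mathcal S_M$ has the following rules.

If instruction $j$ increments $c_i$:

$$\begin{aligned}
\mathsf{st}_j(q,x,\vec c,\mathsf s(v))&\to\mathsf{st}_{j'}(q,x,\vec c\,[\mathsf s(c_i)]_i,v),\\
\mathsf{st}_j(q,x,\vec c,0)&\to\mathsf{clr}(q,\vec c,\mathsf s(0)).&&\text{(overflow)}
\end{aligned}$$

If instruction $j$ tests $c_i$:

$$\begin{aligned}
\mathsf{st}_j(q,x,\vec c\,[\mathsf s(c_i)]_i,v)&\to\mathsf{st}_{j'}(q,x,\vec c,\mathsf s(v)),\\
\mathsf{st}_j(q,x,\vec c\,[0]_i,v)&\to\mathsf{st}_{j''}(q,x,\vec c\,[0]_i,v).
\end{aligned}$$

If instruction $j$ tests $x$:

$$\begin{aligned}
\mathsf{st}_j(q,\mathsf s(x),\vec c,v)&\to\mathsf{st}_{j'}(q,x,\vec c,v),\\
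\mathsf{st}_j(q,0,\vec c,v)&\to\mathsf{st}_{j''}(q,0,\vec c,v).
\end{aligned}$$

In addition, for $1\le i\le d$:

$$\begin{aligned}
\mathsf{clr}(q,\vec c\,[\mathsf s(c_i)]_i,v)&\to\mathsf{clr}(q,\vec c,\mathsf s(v)),&&\text{(transfer)}\\
\mathsf{clr}(q,\vec0,v)&\to\mathsf{st}_1(q,q,\vec0,v).&&\text{(restart)}
\end{aligned}$$

The *exit rule*, which does not belong to $\mathcal S_M$, is $\mathsf{clr}(q,\vec c,v)\to v$. For $q\in\mathbb N$ we put $\Omega_q=\mathsf{clr}(\overline q,\vec0,0)$.

**Lemma 5.2.** *Let $P(q,n)=n\bigl(p(q+1)(n+1)^d+n+2\bigr)$. If $n\le\mathrm{sp}_M(q)$, then $\Omega_q$ rewrites to $\overline n$ by at most $P(q,n)$ root steps of $\mathcal S_M$, followed by one exit step.*

*Proof.* Let $b<n$ and consider $\mathsf{clr}(\overline q,\vec0,\overline b)$. After a restart the rules follow the run of $M$ on $q$ and maintain $c_1+\dots+c_d+v=b$. Since $b<\mathrm{sp}_M(q)$, the run reaches an increment with $v=0$. By determinism no configuration repeats before this happens, so it takes at most $p(q+1)(b+1)^d$ steps.

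One overflow step and $b$ transfer steps then yield $\mathsf{clr}(\overline q,\vec0,\overline{b+1})$. Do this for $b=0,\dots,n-1$ and apply the exit rule. ∎

The behaviour of $M$ does not depend monotonically on its counters. However, the interpretation below uses only one bit of information about that behaviour, and one more unit of budget outweighs this bit.

**Lemma 5.3.** *Let $M$ be bounded. There is an admissible algebra, interpreting $0$ by zero and $\mathsf s$ by the successor, in which $\mathcal S_M$ is weakly decreasing and the exit rule is strictly decreasing.*

*Proof.* Put $\sigma(q)=\max\{q,\mathrm{sp}_M(0),\dots,\mathrm{sp}_M(q)\}$ and write $b$ for $c_1+\dots+c_d+v$.

Define $\delta_j(x,\vec c,v)\in\{0,1\}$ as follows. It is $1$ if, for some $x'\le x$, the run of $M$ from the configuration $(j,x',\vec c)$ reaches work counters with sum greater than $b$. Otherwise it is $0$. Set

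$$\begin{aligned}
\mathsf{clr}_{\mathcal A}(q,\vec c,v)&=1+\max\{\sigma(q),\,b\},\\
(\mathsf{st}_j)_{\mathcal A}(q,x,\vec c,v)&=1+\max\{\sigma(q),\,x,\,b+\delta_j(x,\vec c,v)\}.
\end{aligned}$$

Both functions exceed their arguments. They are weakly increasing in $q$ and $x$. Raising $v$ or some $c_i$ by one raises $b$ by one and lowers $\delta_j$ by at most one. So the algebra is admissible, and in particular the exit rule is strictly decreasing.

Consider a rule between two $\mathsf{st}$-symbols. It preserves $q$ and $b$ and does not increase $x$. Suppose $\delta=1$ on the right, with witness $x'$. Then $\delta=1$ on the left as well. The witness is $x'+1$ if the rule decrements the input counter, and $x'$ otherwise. Hence the rule is weakly decreasing.

On the left of an overflow rule we have $v=0$, and the next instruction is an increment. So $\delta_j=1$, which pays for the additional unit on the right. A transfer rule preserves the value.

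For the restart rule we need $\max\{\sigma(q),v\}\ge v+\delta_1(q,\vec0,v)$. If $\delta_1(q,\vec0,v)=1$, then $\mathrm{sp}_M(x')>v$ for some $x'\le q$. Hence $\sigma(q)\ge v+1$, as required. ∎

By Proposition 2.1 we cannot in general make $\mathcal S_M$ strictly decreasing. Indeed $\Omega_q$ starts a derivation of length at least $\mathrm{sp}_M(q)$, and $M$ can be chosen so that this exceeds any given computable function.

## 6. Path Orders and Complexity

In this section we use $\Omega_q$ to simulate descending sequences in a lexicographic path order. Result (1) then follows by embedding the ordinal notations into such orders.

Fix $k\ge2$ and consider the ground terms over a constant $0$ and a $k$-ary symbol $f$. The lexicographic path order is given by $t\succ u$ if $t=f(t_1,\dots,t_k)$ and one of the following holds:

- **(a)** $t_i\succeq u$ for some $i$.
- **(b)** $u=f(u_1,\dots,u_k)$, and there is $i$ such that $t_j=u_j$ for $j<i$, $t_i\succ u_i$, and $t\succ u_j$ for $j>i$.

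This order is well-founded [1], and $t\succ0$ holds for all $t\ne0$.

The next rules are a variant of the labelled rules for iterative path orders [8]. The last argument of $\mathsf F$ holds the label, and the first keeps a spare copy of $\Omega_q$.

**Definition 6.1.** Let $\mathsf F$ have arity $k+2$. The TRS $\mathcal D_k$ consists of the following rules, for $1\le i\le k$:

$$\begin{aligned}
7\colon&& \mathsf s(x)&\to x\\
8\colon&& \mathsf F(w,x_1,\dots,x_k,y)&\to x_i\\
9\colon&& \mathsf F(w,x_1,\dots,x_k,\mathsf s(y))&\to\mathsf s(\mathsf F(w,x_1,\dots,x_k,y))\\
10\colon&& \mathsf F(w,x_1,\dots,\mathsf s(x_i),\dots,x_k,\mathsf s(y))&\to\mathsf F(w,x_1,\dots,x_i,U,\dots,U,w)
\end{aligned}$$

In rule 10, $U$ abbreviates $\mathsf F(w,x_1,\dots,\mathsf s(x_i),\dots,x_k,y)$ and occurs $k-i$ times.

We declare all arguments of $\mathsf s$ and $\mathsf F$ active, and no others.

**Lemma 6.2.** *Let $M$ be bounded, and let $\mathcal R$ consist of $\mathcal D_k$ and the exit rule. Then $\mathcal R$ and $\mathcal S_M$ form a ranked pair.*

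*Proof.* Extend the algebra of Lemma 5.3 by interpreting $\mathsf F$ as the function of Lemma 3.2 for $m=k+2$ and $h(x)=x+1$. Rule 7 is strictly decreasing, and so are rules 8 and 9 by property (1).

For rule 10, let $\vec z$ be the tuple of argument values on the left. The tuple on the right is lexicographically smaller. Its entries are at most $B(\vec z)$, because $U$ has the value $A(\vec z-\vec e_{k+2})$. So property (2) applies. ∎

For fixed $q$ we translate terms by $\langle0\rangle=0$ and

$$\langle f(t_1,\dots,t_k)\rangle=\mathsf F(\Omega_q,\mathsf s\langle t_1\rangle,\dots,\mathsf s\langle t_k\rangle,\Omega_q).$$

For $t\ne0$, let $\langle t\rangle_n$ be $\langle t\rangle$ with its last argument replaced by $\overline n$. We write $\Rightarrow_N$ for an active step that either applies a rule of $\mathcal D_k$ or replaces $\Omega_q$ by $\overline N$.

**Lemma 6.3.** *If $t\succ u$ and $2|u|\le N$, then $\langle t\rangle\Rightarrow_N^+\langle u\rangle$.*

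*Proof.* Fix $N$. For all such $t$ and $u$ we show, by induction on $|t|+|u|$:

1. $\langle t\rangle_n\Rightarrow_N^*\mathsf s\langle u\rangle$ for all $n\ge2|u|$.
2. $\langle t\rangle\Rightarrow_N^*\mathsf s\langle u\rangle$.

The lemma follows from (2) by rule 7. Claim (2) follows from (1), since $\langle t\rangle\Rightarrow_N\langle t\rangle_N$. It remains to show (1).

In case (a), rule 8 rewrites $\langle t\rangle_n$ to $\mathsf s\langle t_i\rangle$. If $t_i=u$, we are done. Otherwise apply rule 7, and then hypothesis (2) for $t_i\succ u$.

In case (b), rules 9 and 10 yield

$$\langle t\rangle_n\Rightarrow_N\mathsf s(\langle t\rangle_{n-1})\Rightarrow_N\mathsf s\bigl(\mathsf F(\Omega_q,\mathsf s\langle t_1\rangle,\dots,\mathsf s\langle t_{i-1}\rangle,\langle t_i\rangle,\langle t\rangle_{n-2},\dots,\langle t\rangle_{n-2},\Omega_q)\bigr).$$

Hypothesis (2) rewrites $\langle t_i\rangle$ to $\mathsf s\langle u_i\rangle$. For $j>i$ we have $t\succ u_j$ and $n-2\ge2|u_j|$. So hypothesis (1) rewrites the corresponding copy of $\langle t\rangle_{n-2}$ to $\mathsf s\langle u_j\rangle$. All these steps are active, and the result is $\mathsf s\langle u\rangle$. ∎

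Fix a term $t_0$ and a weakly increasing primitive recursive function $g$. Let $L(n)$ be the greatest $\ell$ for which there is a sequence

$$t_0\succ t_1\succ\dots\succ t_\ell\qquad\text{with }|t_i|\le g(n+i)\text{ for }1\le i\le\ell.$$

These sequences form a finitely branching tree without infinite branches. By König's lemma the tree is finite, so $L$ is total and computable by exhaustive search.

**Lemma 6.4.** *There are an ω-terminating TRS $\mathcal T$ and a constant $C$ such that $\mathrm{dc}_{\mathcal T}(C(n+1))\ge L(n)$ for all $n$.*

*Proof.* Choose a bounded machine $M$ with $\mathrm{sp}_M(n)\ge2g(n+L(n))$ for all $n$. Let $\mathcal T=\mathrm{Sim}(\mathcal R,\mathcal S_M)$ for the ranked pair of Lemma 6.2. By Lemma 4.3, $\mathcal T$ is ω-terminating.

Given $n$, take a sequence $t_0\succ\dots\succ t_{L(n)}$ as above and translate it with $q=n$. Lemma 6.3 yields $\langle t_{i-1}\rangle\Rightarrow_N^+\langle t_i\rangle$ for $N=2g(n+i)$. We call this derivation stage $i$.

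As $N\le\mathrm{sp}_M(n)$, Lemma 5.2 applies. It turns each replacement of $\Omega_n$ in stage $i$ into a block of at most $P(n,2g(n+i))$ active $\mathcal S_M$-steps, followed by an $\mathcal R$-step. We obtain a derivation of active steps in which every stage contains an $\mathcal R$-step. Its length is at least $L(n)$.

The $\mathcal S_M$-steps preceded by exactly $j$ $\mathcal R$-steps lie in a single block, which belongs to a stage $i\le j+1$. The function $x\mapsto P(x,2g(x+1))$ is primitive recursive, so it is bounded by $\mathrm{Ack}(c,\cdot)$ for some constant $c$. The length of the block is therefore at most

$$P(n+j,2g(n+j+1))\le\mathrm{Ack}(c,n+j)\le\mathrm{Ack}(n+c+j,\,n+c+j).$$

Thus the derivation is $(n+c)$-paced. By Lemma 4.4, the term $\mathsf{run}(\mathsf{up}_1(\langle t_0\rangle),0,\overline{n+c})$ starts a $\mathcal T$-derivation of length at least $L(n)$. Since $t_0$ is fixed, this term has size $O(n+1)$. ∎

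It remains to pass to ordinals. The embedding is standard, and we include it for completeness. Let $f$ now have arity $k+1$ and write $1$ for $f(0,\dots,0)$. For normal forms below $\Delta_k$ put

$$0^*=0,\qquad\psi(\alpha_1,\dots,\alpha_k)^*=f(1,\alpha_1^*,\dots,\alpha_k^*),\qquad(\alpha_1+\alpha_2)^*=f(0,\alpha_1^*,\alpha_2^*,0,\dots,0).$$

In the last clause $\alpha_1$ is the first summand and $\alpha_2$ is the sum of the others.

**Lemma 6.5.** *If $\beta<\alpha<\Delta_k$, then $\alpha^*\succ\beta^*$.*

*Proof.* We use induction on the total size of the two normal forms. The case $\beta=0$ is clear, which leaves four cases.

- Both are values of $\psi$. The two alternatives of (2.1) give (a) and (b), respectively.
- Only $\alpha$ is a sum. Then its first summand is at least $\beta$, and (a) applies.
- Only $\beta=\beta_1+\beta_2$ is a sum. Then $\alpha>\beta_1,\beta_2$, and (b) applies with $i=1$.
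- Both are sums. If $\alpha_1>\beta_1$, then (b) applies with $i=2$, because $\alpha>\beta_2$. Otherwise $\alpha_1=\beta_1$ and $\alpha_2>\beta_2$, and (b) applies with $i=3$. ∎

We can now prove result (1).

**Theorem 6.6.** *For every $\alpha<\Lambda$ there is an ω-terminating TRS $\mathcal T$ such that $\mathrm{dc}_{\mathcal T}(x)\ge H_\alpha(x)$ for almost all $x$.*

*Proof.* Choose $k$ with $\alpha+\omega<\Delta_k$. For $x\ge1$ consider the sequence

$$\alpha+\omega>\alpha+(x-1)>\dots>\alpha>\alpha[x]>\alpha[x][x+1]>\dots>0.$$

It takes $x$ steps to reach $\alpha$, and $H_\alpha(x)-x$ further steps to reach $0$. By Lemma 6.5 its image under $*$ is a descending sequence from $t_0=(\alpha+\omega)^*$.

The $i$th term of the image is primitive recursive in $x$ and $i$. So its size is at most $g_0(x+i)$ for some weakly increasing primitive recursive $g_0$. Define $L$ from $t_0$ and $g(y)=g_0(y^2)$. If $x\le n^2$, then $g_0(x+i)\le g(n+i)$, and hence $L(n)\ge H_\alpha(x)$.

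Let $\mathcal T$ and $C$ be given by Lemma 6.4, and put $n=\lceil\sqrt x\,\rceil$. For almost all $x$ we have $C(n+1)\le x$, and therefore $\mathrm{dc}_{\mathcal T}(x)\ge L(n)\ge H_\alpha(x)$. ∎

**Corollary 6.7.** *The derivational complexity of every ω-terminating TRS is eventually bounded by $H_\alpha$ for some $\alpha<\Lambda$, and this bound is optimal. For every simply terminating TRS $\mathcal R$ there is an ω-terminating TRS $\mathcal T$ with $\mathrm{dc}_{\mathcal R}(n)\le\mathrm{dc}_{\mathcal T}(n)$ for almost all $n$.*

*Proof.* Combine Proposition 2.1 and Theorem 6.6, using that ω-termination implies simple termination. ∎

## 7. Growth of Interpretations

The algebra of Lemma 5.3 gives $\Omega_q$ a value above $\mathrm{sp}_M(q)$. We show that no compatible algebra can avoid this. For an arbitrary machine $M$, let $\mathcal T_M$ be the TRS of Definition 4.2 in which $\mathcal R$ consists of the exit rule, $\mathcal S=\mathcal S_M$, and no argument is active.

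**Lemma 7.1.** *In every monotone algebra compatible with $\mathcal T_M$, the value of $\Omega_q$ exceeds every natural number $n\le\mathrm{sp}_M(q)$.*

*Proof.* We write $[t]$ for the value of a ground term $t$, and identify symbols with their interpretations. A strictly increasing function on $\mathbb N$ is at least as large as each of its arguments.

Suppose that $\mathsf s(x)=x$ for some $x$. The third Ackermann rule then gives

$$\mathsf{ack}(x,x)>\mathsf{ack}(x,\mathsf{ack}(x,x))\ge\mathsf{ack}(x,x),$$

which is impossible. So $\mathsf s(x)>x$ for all $x$, and $[\overline n]\ge n$.

Let $n\le\mathrm{sp}_M(q)$ and choose $m$ with $\mathrm{Ack}(m,m)\ge P(q,n)$. Simulating the derivation of Lemma 5.2 as in Lemma 4.4, we obtain

$$\mathsf{run}(\mathsf{down}(\Omega_q),\mathsf{ack}(\overline m,\overline m),\overline{m+1})\to^+\mathsf{run}(\mathsf{down}(\overline n),\mathsf{ack}(\overline{m+1},\overline{m+1}),\overline{m+2}).$$

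The value of the whole term decreases, while the values of the last two arguments increase. By monotonicity, $[\Omega_q]>[\overline n]\ge n$. ∎

An algebra is *bounded by* $\varphi$ if $f_{\mathcal A}(\vec x)\le\varphi(\max\vec x)$ for all $f$ and $\vec x$, where the maximum of the empty tuple is $0$.

**Theorem 7.2.** *For every total computable $\varphi$ there is an ω-terminating TRS that is not compatible with any monotone algebra bounded by $\varphi$.*

*Proof.* We may assume that $\varphi$ is weakly increasing and $\varphi(x)\ge x$. In an algebra bounded by $\varphi$ we have $[\Omega_q]\le\varphi^{q+2}(0)$. Choose a bounded $M$ with $\mathrm{sp}_M(q)\ge\varphi^{q+2}(0)$. Then $\mathcal T_M$ is ω-terminating by Lemmata 5.3 and 4.3, and Lemma 7.1 excludes every algebra bounded by $\varphi$. ∎

**Theorem 7.3.** *ω-termination of finite TRSs is $\Pi^0_2$-hard.*

*Proof.* By Lemmata 5.3, 4.3 and 7.1, $\mathcal T_M$ is ω-terminating if and only if $M$ is bounded. Given a machine, add a work counter that is incremented after each of its steps. The new machine is bounded if and only if the given one halts on every input. This last property is $\Pi^0_2$-complete. ∎

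In contrast, simple termination is a $\Pi^0_1$ property. It fails exactly when the TRS, together with the projections $f(x_1,\dots,x_n)\to x_i$, admits a cycle [12].

## 8. Conclusion

We have shown that monotone interpretations in the natural numbers exhaust the Hardy hierarchy below the small Veblen ordinal. So ω-termination, total termination and simple termination, although different properties, induce the same derivational complexity. Moreover, the interpretations needed admit no computable bound, and their existence is $\Pi^0_2$-hard to decide.

The TRSs of Theorem 6.6 are left-linear constructor systems, and their long derivations start from a defined symbol applied to constructor terms. The lower bound therefore also holds for runtime complexity.

Our construction uses symbols of several arguments, in particular to give the rank priority over the counter. It does not cover string rewriting. There, simple termination induces multiply recursive complexity, and this bound is optimal [16]. We leave open whether ω-terminating string rewrite systems attain it.
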